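\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}
\title[Block decompositions and dimension of interval orders]{Block
  Decompositions and the Dimension of Interval Orders with a Forbidden
  Subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{interval order, dimension, forbidden subposet, interval count,
  interval representation, block decomposition}
\subjclass[2020]{06A07, 05C62}

\begin{abstract}
  In 2000, Kierstead and Trotter proved that an interval order of large
  enough dimension contains any prescribed interval order. This leaves the
  question of how large the dimension must be. More recently, Keller,
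  Trenk, and Young asked for the largest dimension of an interval order
  that can be represented with $r$ interval lengths, and they conjectured
  that it is $O(\log\log r)$. In this paper, we answer both questions
  asymptotically.

  We define blocks and boundaries for
  arbitrary interval orders. Using them, we show that the
  least dimension forcing every interval order on $n$ points to appear as
  a subposet is $(1+o(1))\log_2 n$. We also show that the largest
  dimension attainable with $r$ lengths is $(1+o(1))\log_2 r$, which
  disproves the conjecture. Finally, for each individual interval order,
  we determine the dimension that forces it to within a factor of
  $2+o(1)$.
\end{abstract}
\maketitle

\section{Background and Motivation}

This article concerns how large the dimension of an interval order can be
when one subposet is forbidden or when few interval lengths are available.
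For an interval order $Q$ with at least two points, let $d(Q)$ be the
largest dimension of an interval order that does not contain $Q$. Kierstead
and Trotter proved in \cite{KT} that $d(Q)$ is finite. Let $d(n)$ be the
maximum of $d(Q)$ over the interval orders $Q$ on $n$ points, and let $f(r)$
be the largest dimension of an interval order having a representation with
at most $r$ lengths. Writing $\lg$ for $\log_2$, we will prove that
\begin{align*}
  \lg(n-2) &\leq d(n)\leq \lg n+\tfrac32\lg\lg n+O(1),\\
  \lg r &\leq f(r)\leq \lg r+\tfrac12\lg\lg r+O(1).
\end{align*}
The second line answers a question of Keller, Trenk, and Young \cite{KTY}
and disproves their conjecture that $f(r)=O(\lg\lg r)$. We will also define
a parameter $\lambda(Q)$, easily read from the minimal endpoint
representation of $Q$, for which $d(Q)$ always has order of magnitude
$\lg(\lambda(Q)+\lg|Q|)$.

Our decomposition resembles one of Keller and Young \cite{KY}. They cut the
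representation of a hereditary semiorder at certain boundary points into
simple blocks. They then showed that the way the blocks meet, and in
particular whether an interval passes across a boundary, decides whether the
dimension exceeds $2$. We cut an arbitrary interval order at boundary points,
but recursively. If a subposet is forbidden, then the boundaries can be
placed so that only a few blocks reach into any one part of the
representation, and this bounds the dimension from above. For the lower
bounds, we assemble blocks so that many of them pass over a single point.

\subsection*{Interval orders, representations, and dimension}

All posets here are finite. We say that $P$ \emph{contains} $Q$ if some
induced subposet of $P$ is isomorphic to $Q$. We write $D(x)$ for the set of
points less than $x$ and $U(x)$ for the set of points greater than $x$. A
\emph{realizer} of $P$ is a nonempty family of linear extensions whose
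intersection is $P$, and $\dim(P)$ is the least size of a realizer. Trotter's
monograph \cite{Trotter} is the standard reference.

A \emph{representation} of $P$ assigns to each point $x$ a closed real
interval $I(x)=[\ell(x),\rho(x)]$ so that $x<y$ exactly when
$\rho(x)<\ell(y)$. An \emph{interval order} is a poset with a representation,
and a \emph{semiorder} is one that can be represented with a single length.
We will use two special kinds of representation. A representation is
\emph{distinguishing} if its $2|P|$ endpoints are all different. One can
always be obtained by enlarging each interval slightly. At the other extreme
is Greenough's \emph{minimal endpoint representation} \cite{Greenough}. The
distinct down sets of an interval order form a chain
$D_0\subsetneq\cdots\subsetneq D_{m-1}$, the distinct up sets form a chain
$U_0\supsetneq\cdots\supsetneq U_{m-1}$ of the same size, and $x$ receives
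the interval $[i,j]$ when $D(x)=D_i$ and $U(x)=U_j$. Each of the integers
$0,\dots,m-1$ is then both a left endpoint and a right endpoint.

A \emph{choice function} for a representation is a function $\varphi$ with
$\varphi(x)\in I(x)$ for every point $x$. The connection with linear
extensions is due to Kierstead and Trotter \cite{KT}. We need only the
following form of it.

\begin{lem}\label{lem:choice}
  Fix a representation of an interval order $P$.
  \begin{enumerate}
  \item Sorting the points by a choice function, with ties broken in any
    manner, produces a linear extension of $P$.
  \item For every linear extension $L$ of $P$, there is a choice function
    $\varphi$ such that $\varphi(x)\leq\varphi(y)$ whenever $x<y$ in $L$.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $x<y$ in $P$, then every choice function satisfies
  $\varphi(x)\leq\rho(x)<\ell(y)\leq\varphi(y)$. This proves the first
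  statement. For the second, let $\varphi(x)$ be the maximum of $\ell(w)$
  over all $w$ with $w\leq x$ in $L$. No such $w$ is greater than $x$ in
  $P$, so $\ell(x)\leq\varphi(x)\leq\rho(x)$, and $\varphi$ is nondecreasing
  along $L$.
\end{proof}

\subsection*{Forbidden subposets and interval lengths}

Rabinovitch showed in \cite{Rabinovitch} that semiorders have dimension at
most $3$, while Bogart et al.\ showed in \cite{BRT} that interval orders have
unbounded dimension. The standard examples for the latter are the
\emph{canonical interval orders}, which consist of all intervals with
endpoints in $\set{1,\dots,m}$.

\begin{thm}[F\"uredi, Hajnal, R\"odl, and Trotter \cite{FHRT}]\label{thm:FHRT}
  The canonical interval order on $m$ endpoints has dimension
  $\lg\lg m+(\frac12+o(1))\lg\lg\lg m$.
\end{thm}

The same authors proved that this expression also gives the largest dimension
of an interval order of height $m$, which settles $d(Q)$ when $Q$ is a chain.
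Theorem~\ref{thm:FHRT} supplies lower bounds of order $\lg\lg n$ for $d(n)$
and $\lg\lg r$ for $f(r)$. We know of no earlier lower bound of larger order
for either function, and of no earlier upper bound for $d(n)$ that is
sublinear in $n$.

The function $f$ was introduced by Keller, Trenk, and Young in \cite{KTY}.
They recorded the bound $f(r)\leq 3r+\binom r2$ and, guided by
Theorem~\ref{thm:FHRT}, predicted that $f(r)=O(\lg\lg r)$. Bir\'o and Wan
proved in \cite{BW} that $f(r)\leq 2\lceil\lg r\rceil+3$ and described the
true rate of growth as wide open. They also reported a computation of K\'ezdy
showing that $f(2)\geq4$.

Two lines of work in graph theory are close to ours. Davies and McCarty
\cite{DM} and Davies \cite{Davies} colored circle graphs by recursively
inserting points called pillars and assigning each interval to the first
pillar it contains. Our recursive decomposition follows that scheme. Their
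analysis depends on a bound on the clique number, which is not available here
because our posets may have any width, so we need a different rule for placing
the points. The linked sets of Section~\ref{sec:blocks} are complete interval
minors of an ordered graph. Bourneuf et al.\ gave a different decomposition of
the ordered graphs excluding such a minor in \cite{BCTT}. Our proofs do not
use the results of these three papers.

\section{Block Structure of Interval Orders with a Forbidden Subposet}
\label{sec:blocks}

Throughout this section, $P$ is an interval order with a fixed distinguishing
representation, and an \emph{endpoint} is an endpoint of that representation.

\begin{defn}\label{defn:blocks}
  A \emph{block decomposition} of $P$ is a finite rooted tree whose nodes are
  bounded open intervals, called \emph{windows}, together with a finite set
  $Z(J)\subset J$ of \emph{boundaries} for each window $J$. We require the
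  following.
  \begin{enumerate}
  \item The root contains $I(x)$ for every $x\in P$.
  \item If $J$ contains no $I(x)$, then $Z(J)$ is empty and $J$ is a leaf.
  \item Otherwise $Z(J)$ is nonempty, and the children of $J$ are the
    components of $J\setminus Z(J)$.
  \end{enumerate}
  The \emph{block} of $J$ is
  \[B(J)=\set{x\in P\colon I(x)\subset J\text{ and }I(x)\cap Z(J)\neq\emptyset}.\]
  A proper ancestor $H$ of $J$ \emph{reaches $J$ from the left} if
  $\rho(x)\in J$ for some $x\in B(H)$. It \emph{reaches $J$ from the right}
  if $\ell(x)\in J$ for some $x\in B(H)$. In either case, $H$ \emph{reaches}
  $J$.
\end{defn}

From now on, ancestors are always proper. Two different windows are disjoint
unless one is an ancestor of the other. The windows containing $I(x)$
therefore form a path from the root, and $x$ belongs to the block of the last
window on this path and to no other. Thus the nonempty blocks partition $P$.

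We will construct decompositions from the root downward. In each window $J$
that contains some $I(x)$, we will always make the leftmost endpoint in $J$ a
boundary. Every child then contains fewer endpoints than its parent, so the
construction terminates no matter what other boundaries we add.

\begin{examp}\label{ex:blocks}
  Consider the intervals $a=[1,6]$, $b=[2,4]$, $c=[3,9]$, $d=[5,8]$, and
  $e=[7,10]$ of Figure~\ref{fig:blocks}. Take $J_0=(0,11)$ as the root and
  let $Z(J_0)=\set{1}$. In the child $J_1=(1,11)$, let $Z(J_1)=\set{2,6}$.
  In its child $J_2=(6,11)$, let $Z(J_2)=\set{7,8}$. All other windows are
  leaves, and the three blocks are $\set{a}$, $\set{b,c,d}$, and $\set{e}$.
  The window $J_0$ reaches $J_1$ from the left, and $J_1$ reaches $J_2$ from
  the left. However, $J_0$ does not reach $J_2$, because the right endpoint
  of $a$ was made a boundary of $J_1$.
\end{examp}

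\begin{figure}[h]
  \centering
  \begin{tikzpicture}[x=0.9cm]
    \draw[|-|,thick] (1,1.8) -- node[above] {$a$} (6,1.8);
    \draw[|-|,thick] (2,1.2) -- node[above] {$b$} (4,1.2);
    \draw[|-|,thick] (5,1.2) -- node[above] {$d$} (8,1.2);
    \draw[|-|,thick] (3,0.6) -- node[above,pos=0.25] {$c$} (9,0.6);
    \draw[|-|,thick] (7,0) -- node[above] {$e$} (10,0);
    \foreach \x in {1,2,6,7,8} \draw[dotted] (\x,-0.3) -- (\x,2.3);
    \draw[->] (-0.2,-0.3) -- (11.3,-0.3);
    \foreach \x in {0,...,11}
      \draw (\x,-0.25) -- (\x,-0.35) node[below] {\scriptsize\x};
  \end{tikzpicture}
  \caption{The intervals and boundaries of Example~\ref{ex:blocks}}
  \label{fig:blocks}
\end{figure}

For subsets $V$ and $W$ of the line, we write $V<W$ if every element of $V$ is
less than every element of $W$. Such sets are \emph{linked} if some $x\in P$
has $\ell(x)\in V$ and $\rho(x)\in W$.

\begin{lem}\label{lem:linked}
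  If there are pairwise linked sets $V_1<V_2<\cdots<V_{2n}$, then $P$
  contains every interval order on $n$ points.
\end{lem}

\begin{proof}
  Let $Q$ be an interval order on $n$ points, and give it a distinguishing
  representation with endpoints $1,\dots,2n$. For a point of $Q$ with
  interval $[i,j]$, select a point of $P$ with left endpoint in $V_i$ and
  right endpoint in $V_j$. The $2n$ selected endpoints occur in the same order
  as those of $Q$, so the selected points form a copy of $Q$.
\end{proof}

Linked sets will come from the part of a window that is left behind when we
pass to a child. If $H'$ is a child of $H$, then the \emph{flank} of $H$ at
$H'$ is the set of elements of $H$ lying to the left of $H'$.

\begin{lem}\label{lem:flanks}
  Let $H_1,\dots,H_k$ be ancestors of a window $J$, listed from the root
  downward. Let $H_i'$ be the child of $H_i$ that contains $J$, and let $F_i$
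  be the flank of $H_i$ at $H_i'$. Then $F_i<F_j$ whenever $i<j$, and
  $F_i<J$. Moreover, if $x\in B(H_i)$ and $\rho(x)\in H_i'$, then
  $\ell(x)\in F_i$.
\end{lem}

\begin{proof}
  We have $F_i<H_i'$, and $H_i'$ contains $J$ as well as every $H_j$ with
  $j>i$. This gives the first assertion. For the second, $I(x)$ contains a
  boundary $z$ of $H_i$. Since $z\leq\rho(x)$ and $z\notin H_i'$, the point
  $z$ lies to the left of $H_i'$. Hence so does $\ell(x)$, which belongs to
  $H_i$.
\end{proof}

We can now prove our structural result. The rule for placing boundaries
ensures that an old block cannot reach a window from the left without also
having an endpoint in every flank created along the way.

\begin{thm}\label{thm:structure}
  Let $n\geq2$, and suppose that $P$ fails to contain some interval order on
  $n$ points. Then $P$ has a block decomposition in which every window is
  reached by at most $4n-4$ ancestors and has at most $4n-3$ boundaries.
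\end{thm}

\begin{proof}
  Suppose that a window $J$ containing some $I(x)$ has been created, so that
  the blocks of its ancestors are known. Let $Z(J)$ consist of
  \begin{itemize}
  \item the leftmost endpoint in $J$;
  \item for each $H$ reaching $J$ from the left, the least element of $J$ that
    is the right endpoint of a member of $B(H)$; and
  \item for each $H$ reaching $J$ from the right, the greatest element of $J$
    that is the left endpoint of a member of $B(H)$.
  \end{itemize}

  Now let $J$ be any window of the resulting decomposition, and let
  $H_1,\dots,H_k$ be the ancestors that reach it from the left. Use the
  notation of Lemma~\ref{lem:flanks}. We claim that $F_1,\dots,F_k,J$ are
  pairwise linked. For each $i$, choose $x_i\in B(H_i)$ with $\rho(x_i)\in J$.
  By Lemma~\ref{lem:flanks}, $x_i$ links $F_i$ to $J$.

  Next let $i<j$. Since $\rho(x_i)\in H_j$, the window $H_i$ reaches $H_j$
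  from the left. Let $y$ be the member of $B(H_i)$ having the least right
  endpoint in $H_j$. By our rule, $\rho(y)$ is a boundary of $H_j$, so it is
  not in $H_j'$. On the other hand, $\rho(y)\leq\rho(x_i)$ and
  $\rho(x_i)\in H_j'$. Therefore $\rho(y)\in F_j$. As $F_j\subset H_i'$,
  Lemma~\ref{lem:flanks} gives $\ell(y)\in F_i$. This proves the claim.

  Lemma~\ref{lem:linked} now shows that $k+1<2n$, so $k\leq 2n-2$. Reflecting
  the line in this argument shows that at most $2n-2$ ancestors reach $J$ from
  the right. Both bounds in the theorem follow.
\end{proof}

\section{Block Coloring and Upper Bounds on Dimension}

We next convert a block decomposition into a realizer. For a positive integer
$K$, let $\sigma(K)$ be the least $t\geq2$ with
$\binom{t}{\lfloor t/2\rfloor}\geq K$. By Stirling's formula,
\begin{equation}\label{eq:sigma}
  \sigma(K)=\lg K+\tfrac12\lg\lg K+O(1)\qquad\text{for }K\geq2.
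\end{equation}
Two intervals \emph{cross} if they intersect and neither contains the other.
The device of encoding colors by subsets of equal size in the next lemma is
familiar from the theory of shift graphs, as in \cite{FHRT}.

\begin{lem}\label{lem:colors}
  Let $P$ be an interval order with a distinguishing representation. Suppose
  that $P$ is partitioned into antichains and that each antichain has one of
  $K$ colors. If points in different antichains of the same color never have
  crossing intervals, then $\dim(P)\leq\sigma(K)+1$.
\end{lem}

\begin{proof}
  Let $t=\sigma(K)$, and assign to the colors distinct subsets of
  $\set{1,\dots,t}$ of size $\lfloor t/2\rfloor$. Write $A(x)$ for the set
  assigned to the color of $x$. For $1\leq i\leq t$, let $L_i$ be the linear
  extension obtained by sorting according to
  \[\varphi_i(x)=\begin{cases}\ell(x)&\text{if }i\in A(x),\\
      \rho(x)&\text{otherwise.}\end{cases}\]
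  The intervals of an antichain have a common element. Choose one for each
  antichain of the partition, and let $\varphi_0(x)$ be the element chosen for
  the antichain of $x$. Form $L_0$ by sorting according to $\varphi_0$ and
  breaking ties by decreasing left endpoint.

  Let $x$ and $y$ be incomparable, with $\ell(x)<\ell(y)$. For $i\in A(x)$, we
  have $x<y$ in $L_i$. It remains to find an extension in which $y<x$. If
  $\rho(y)<\rho(x)$, then any $L_i$ with $i\in\set{1,\dots,t}\setminus A(x)$
  will do. Otherwise the two intervals cross. If their colors differ, then
  there is an $i\in A(y)\setminus A(x)$, and
  $\varphi_i(y)=\ell(y)<\rho(x)=\varphi_i(x)$. If their colors agree, then $x$
  and $y$ lie in the same antichain, and $y<x$ in $L_0$. Thus
  $L_0,\dots,L_t$ form a realizer.
\end{proof}

\begin{lem}\label{lem:blocks-dim}
  Let $a$ and $s$ be positive integers. Suppose that $P$ has a block
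  decomposition in which every window is reached by at most $a$ ancestors and
  has fewer than $2^s$ boundaries. Then $\dim(P)\leq\sigma((a+1)s)+1$.
\end{lem}

\begin{proof}
  Working from the root downward, give each window a label from
  $\set{0,\dots,a}$ that differs from the labels of all ancestors reaching it.

  Consider a window $J$ with boundaries $z_1<\cdots<z_p$. Let $\nu(i)$ be the
  exponent of the largest power of $2$ dividing $i$, so that $0\leq\nu(i)<s$
  for $1\leq i\leq p$. Between any two positive integers with the same value of
  $\nu$ lies an integer with a larger value. For $x\in B(J)$, the indices $i$
  with $z_i\in I(x)$ are consecutive, so exactly one of them maximizes
  $\nu(i)$. We say that $x$ is \emph{anchored} at this $z_i$. The points of
  $B(J)$ anchored at $z_i$ form an antichain, which we color with the pair
  consisting of the label of $J$ and $\nu(i)$. This uses at most $(a+1)s$
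  colors.

  To apply Lemma~\ref{lem:colors}, let $x\in B(H)$ and $y\in B(J)$ lie in
  different antichains and have crossing intervals. If $H\neq J$, then these
  windows intersect, so we may assume that $H$ is an ancestor of $J$. An
  endpoint of $I(x)$ lies in $I(y)\subset J$. Hence $H$ reaches $J$, and their
  labels differ.

  If $H=J$, say that $x$ and $y$ are anchored at $z_i$ and $z_j$ with $i<j$.
  Then $[z_i,z_j]\subseteq I(x)\cup I(y)$. If we had $\nu(i)=\nu(j)$, then
  $I(x)$ or $I(y)$ would contain a boundary $z_h$ with $\nu(h)>\nu(i)$,
  contrary to the choice of anchors. In both cases, the colors differ.
\end{proof}

Theorem~\ref{thm:structure}, Lemma~\ref{lem:blocks-dim}, and \eqref{eq:sigma}
together give our first bound.

\begin{thm}\label{thm:upper}
  Let $n\geq2$. If an interval order $P$ fails to contain some interval order
  on $n$ points, then
  \[\dim(P)\leq\sigma\bigl((4n-3)\lceil\lg(4n-2)\rceil\bigr)+1
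    =\lg n+\tfrac32\lg\lg n+O(1).\]
\end{thm}

\section{Stacked Blocks and Lower Bounds on Dimension}

We now build interval orders in which many blocks pass over one point. As in
the classical constructions of triangle-free graphs of large chromatic number,
each step takes many copies of the previous structure so that the pigeonhole
principle applies. The representations in this section need not be
distinguishing.

\begin{defn}\label{defn:stack}
  Fix an integer $N\geq2$. A \emph{stack} consists of a family of intervals and
  a set of real numbers called \emph{sites}. Its \emph{span} is the smallest
  closed interval containing all of its intervals and sites. A stack of
  \emph{depth} $0$ has one site and no intervals. A stack of depth $j\geq1$ is
  formed from $N$ stacks of depth $j-1$ with disjoint spans, called its
  \emph{parts}. It retains all of their sites and intervals. In addition, for
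  each site $q$, it has one new interval whose left endpoint is $q$ and whose
  right endpoint lies to the right of the spans of all the parts. We say that
  these new intervals have \emph{level} $j$.
\end{defn}

\begin{examp}
  Let $N=2$. The intervals $[0,2]$ and $[1,3]$ form a stack of depth $1$ with
  sites $0$ and $1$. Take it together with its translate by $4$, and add
  $[0,8]$, $[1,9]$, $[4,12]$, and $[5,13]$. The result is a stack of depth $2$
  that uses only two lengths.
\end{examp}

\begin{lem}\label{lem:stack}
  Let $r\geq1$ and $N=2^r+1$. The interval order represented by any stack of
  depth $r$ has dimension at least $\lg r$.
\end{lem}

\begin{proof}
  Suppose that $L_1,\dots,L_t$ is a realizer with $2^t<r$. Let
  $\varphi_1,\dots,\varphi_t$ be choice functions supplied by
  Lemma~\ref{lem:choice}(2). For a point $z$ and a site $q\in I(z)$, define
  \[A(z,q)=\set{i\colon\varphi_i(z)\geq q}.\]
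  If $S$ is one of the stacks occurring in the construction and $q$ is a site of
  $S$, let $\Ac(S,q)$ be the set of all values of $A(z,q)$ as $z$ ranges over the
  intervals of $S$ that contain $q$.

  We claim that if $S$ has depth $j$, then $|\Ac(S,q)|\geq j$ for some site $q$
  of $S$. This is trivial for $j=0$. Let $j\geq1$, and let $S_1,\dots,S_N$ be the
  parts of $S$ from left to right. By induction, each $S_a$ has a site $q_a$ with
  $|\Ac(S_a,q_a)|\geq j-1$. There are only $2^{2^t}<N$ families of subsets of
  $\set{1,\dots,t}$. Hence there are $a<b$ for which $\Ac(S_a,q_a)$ and
  $\Ac(S_b,q_b)$ are the same family $\Ac$.

  Let $y$ be the interval of level $j$ with left endpoint $q_a$. It contains
  $q_b$. If $z$ is any interval of $S_a$ containing $q_a$, then $y$ and $z$ are
  incomparable, so $y<z$ in some $L_i$. For this $i$,
  \[q_a\leq\varphi_i(y)\leq\varphi_i(z)\leq\rho(z)<q_b.\]
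  Thus $i$ belongs to $A(z,q_a)$ but not to $A(y,q_b)$. Since $z$ was arbitrary,
  $A(y,q_b)\notin\Ac$. The family $\Ac(S,q_b)$ includes both $A(y,q_b)$ and all
  members of $\Ac$, which proves the claim.

  Taking $j=r$ gives $r$ distinct subsets of $\set{1,\dots,t}$, contradicting
  $2^t<r$.
\end{proof}

Definition~\ref{defn:stack} leaves us free to choose the right endpoints. Our
first choice answers the question of Keller, Trenk, and Young.

\begin{thm}\label{thm:lengths}
  For every $r\geq2$,
  \[\lg r\leq f(r)\leq\sigma(2r)+1=\lg r+\tfrac12\lg\lg r+O(1).\]
\end{thm}

\begin{proof}
  For the lower bound, build a stack of depth $r$ with $N=2^r+1$. At each step,
  let the parts be translates of a single stack, and give all new intervals one
  length, chosen large enough that they end to the right of all the parts. Only
  $r$ lengths occur, so Lemma~\ref{lem:stack} applies.

  For the upper bound, let $P$ have a representation with at most $r$ lengths.
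  For each length $w>0$ and each integer $k$, the intervals of length $w$ with
  left endpoint in $((k-1)w,kw]$ all contain $kw$, so they form an antichain.
  They also all lie in $((k-1)w,(k+1)w]$. Color this antichain by $w$ and the
  parity of $k$. If the length $0$ occurs, group equal intervals of length $0$
  into antichains and give all of these one further color. We have used at most
  $2r$ colors, and points in different antichains of the same color are
  comparable. Their intervals therefore do not cross in any representation of
  $P$. Apply Lemma~\ref{lem:colors} to a distinguishing one.
\end{proof}

A second choice of right endpoints produces stacks that avoid a given subposet.
The following parameter measures how deep such a stack can be.

\begin{defn}\label{defn:runs}
  Let $x_1,\dots,x_k$ be points of an interval order $Q$ such that $x_i$ is
  incomparable to $x_{i+1}$ for $1\leq i<k$. This sequence is a \emph{left run}
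  if $D(x_1)\subsetneq\cdots\subsetneq D(x_k)$, and it is a \emph{right run} if
  $U(x_1)\supsetneq\cdots\supsetneq U(x_k)$. We let $\lambda(Q)$ be the largest
  number of terms in a run of either kind.
\end{defn}

In the minimal endpoint representation, consecutive intervals of a run
intersect. The left endpoints strictly increase along a left run, and the right
endpoints strictly increase along a right run. Passing to the dual poset and
reversing the sequence interchanges the two kinds of run.

\begin{lem}\label{lem:runs}
  If $\lambda(Q)\geq2$, then $d(Q)\geq\lg(\lambda(Q)-1)$.
\end{lem}

\begin{proof}
  Replacing $Q$ by its dual does not change $d(Q)$, so we may assume that $Q$ has
  a right run with $\lambda(Q)$ terms. Let $r=\lambda(Q)-1$. Build a stack of
  depth $r$ with $N=2^r+1$, giving all the new intervals of each stack in the
  construction a common right endpoint. Let $P$ be the interval order
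  represented. For $x\in P$, let $S(x)$ be the stack in which $x$ is new. Then
  $\rho(x)$ is the right end of the span of $S(x)$.

  Suppose that $x$ and $y$ are consecutive terms of a right run in a subposet of
  $P$. Some point $w$ is greater than $x$ but not greater than $y$, so
  \[\ell(y)\leq\rho(x)<\ell(w)\leq\rho(y).\]
  The span of $S(y)$ thus meets the span of $S(x)$ and extends farther to the
  right. Two stacks in the construction have disjoint spans unless one occurs
  within the other, so $S(x)$ occurs properly within $S(y)$. Hence $y$ has higher
  level than $x$. Such a run therefore has at most $r$ terms, and $P$ does not
  contain $Q$. Lemma~\ref{lem:stack} completes the proof.
\end{proof}

One of the blocks of Keller and Young has runs that are nearly as long as
possible, and this shows that Theorem~\ref{thm:upper} is asymptotically sharp.

\begin{thm}\label{thm:dn}
  For every $n\geq3$,
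  \[\lg(n-2)\leq d(n)\leq\lg n+\tfrac32\lg\lg n+O(1).\]
\end{thm}

\begin{proof}
  The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $k=n-2$
  and let $W_k$ be the semiorder from \cite{KY} whose minimal endpoint
  representation is
  \[[0,0],\ [0,1],\ [1,2],\ \dots,\ [k-1,k],\ [k,k].\]
  It has $n$ points, and the first $n-1$ of them form a right run. Now apply
  Lemma~\ref{lem:runs}.
\end{proof}

\section{Forbidding a Prescribed Interval Order}

Some interval orders are forced by far smaller dimension than
Theorem~\ref{thm:dn} suggests. We will show that, up to a constant factor, the
number of points and the length of the runs account for all of the variation.
For this we refine the rule of Theorem~\ref{thm:structure}, replacing the first
endpoint of a block by the first few occurrences of a larger configuration.

Fix an interval order $Q$ on $n\geq2$ points and write $\lambda=\lambda(Q)$. Once
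again, $P$ is an interval order with a fixed distinguishing representation. A
\emph{region} is a closed interval, possibly a single point, whose ends are
endpoints of this representation.

\begin{defn}\label{defn:tower}
  A \emph{$0$-tower} is a single region. An \emph{$(s+1)$-tower} consists of a
  region $V$ and $n$ $s$-towers $T_1,\dots,T_n$ such that $V<T_1<\cdots<T_n$ and
  $V$ is linked to every region of every $T_i$. In comparisons and containments,
  we identify a tower with the union of its regions. A \emph{mirrored tower} is a
  configuration that becomes a tower when the line is reflected.
\end{defn}

\begin{lem}\label{lem:tower}
  If the representation of $P$ has a $(\lambda+1)$-tower or a mirrored
  $(\lambda+1)$-tower, then $P$ contains $Q$.
\end{lem}

\begin{proof}
  By duality, it suffices to treat an ordinary tower. Consider the minimal
  endpoint representation of $Q$, with endpoints $0,\dots,m-1$. Write $i\to j$ if
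  $i<j$ and some interval of $Q$ has left endpoint $i$ and contains $j$. Let
  $R(i)$ consist of $i$ and all integers that can be reached from $i$ along
  arrows. If $i\to j$, then $i\to j'$ for all $j'$ with $i<j'\leq j$. It follows
  that $R(i)$ is a set of consecutive integers beginning at $i$. Also,
  $R(j)\subseteq R(i)$ whenever $j\in R(i)$. Any two of these sets are therefore
  nested or disjoint. We obtain an ordered forest on $0,\dots,m-1$ in which $R(i)$
  consists of $i$ and its descendants, and whose preorder is the usual order of
  the integers.

  A path $i_1\to\cdots\to i_k$ yields a left run with $k$ terms. To see this,
  choose for each $h<k$ an interval witnessing $i_h\to i_{h+1}$, and finish with
  any interval having left endpoint $i_k$. Hence each downward path in the forest
  has at most $\lambda$ nodes.

  Form an ordered tree by adding a new root above the forest and, for each
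  $x\in Q$, attaching a new leaf $\hat x$ to the node $\rho(x)$. At each node, the
  new leaves precede the other children. Every node of this tree is at distance at
  most $\lambda+1$ from the root. Moreover, every node has at most $n$ children.
  For the root, this holds because $m\leq n$. For a node $j$, associate with each
  child $\hat x$ the point $x$, and with each integer child $i$ a point having left
  endpoint $i$. These points are all distinct, since $i>j$.

  We can now map each node $v$ to a region $V_v$ of the $(\lambda+1)$-tower. Send
  the root to the first region, and map the subtrees of its children recursively,
  in order, into the towers $T_1,T_2,\dots$. The regions $V_v$ then occur from left
  to right in preorder, and $V_u$ is linked to $V_v$ whenever $u$ is an ancestor of
  $v$.

  For $x\in Q$, we have $\rho(x)\in R(\ell(x))$, so the node $\ell(x)$ is an
  ancestor of $\hat x$. Choose $x'\in P$ with left endpoint in $V_{\ell(x)}$ and
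  right endpoint in $V_{\hat x}$. These points are distinct. Furthermore, $x'<y'$
  in $P$ if and only if $\hat x$ precedes the node $\ell(y)$ in preorder, which
  happens if and only if $\rho(x)<\ell(y)$. We have thus found a copy of $Q$.
\end{proof}

\begin{lem}\label{lem:refined}
  If $P$ does not contain $Q$, then $P$ has a block decomposition in which every
  window is reached by at most $4\lambda+2$ ancestors and has at most
  $1+2^{2\lambda+2}(\lambda+1)n$ boundaries.
\end{lem}

\begin{proof}
  For a set $\Hc$ of windows, call a tower \emph{$\Hc$-marked} if each of its
  regions contains, for every $H\in\Hc$, the right endpoint of some member of
  $B(H)$.

  We choose the boundaries of a window $J$ containing some $I(x)$ as follows. As
  always, the leftmost endpoint in $J$ is a boundary. Next, consider each set
  $\Hc$, possibly empty, of ancestors that reach $J$ from the left, and each $s$
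  with $0\leq s\leq\lambda$. Let $z_0$ be the left end of $J$. For $a=1,\dots,n$,
  let $z_a$ be the least number such that $J\cap(z_{a-1},z_a]$ contains an
  $\Hc$-marked $s$-tower, stopping early if there is no such number. Make each
  $z_a$ with $a\geq1$ a boundary of $J$. Finally, add the boundaries given by the
  mirror image of this rule, which uses mirrored towers, left endpoints, and the
  ancestors that reach $J$ from the right.

  This rule has the following property.
  \begin{itemize}
  \item[$(*)$] Let $J'$ be a child of $J$, let $\Hc$ be a set of ancestors of $J$,
    and let $s\leq\lambda$. If $J'$ contains an $\Hc$-marked $s$-tower, then the
    flank of $J$ at $J'$ contains $\Hc$-marked $s$-towers $T_1<\cdots<T_n$.
  \end{itemize}
  Indeed, the given tower shows that every member of $\Hc$ reaches $J$ from the
  left, so the rule was applied to $\Hc$ and $s$. Let $a\geq0$ be the largest index
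  for which $z_a$ is defined and lies to the left of $J'$. If $a<n$, then $z_{a+1}$
  is defined and is at most the right end of the given tower. By the choice of $a$,
  this would put the boundary $z_{a+1}$ inside $J'$, which is impossible. Thus
  $a=n$, and $(*)$ follows.

  Suppose now that $k=2\lambda+2$ ancestors $H_1,\dots,H_k$, listed from the root
  downward, reach some window $J$ from the left. Use the notation of
  Lemma~\ref{lem:flanks}, and let $H_{k+1}=J$ and $\Hc_j=\set{H_1,\dots,H_j}$. We
  prove by induction on $s$ that, for $0\leq s\leq\lambda+1$ and $j=k-2s$, the
  window $H_{j+1}$ contains an $\Hc_j$-marked $s$-tower. For $s=0$, take the region
  extending from the first endpoint in $J$ to the last.

  Assume the statement for some $s\leq\lambda$, so that $j\geq2$. The given tower
  lies in $H_j'$ and is $\Hc_{j-1}$-marked. By $(*)$ applied to $H_j$, the flank
  $F_j$ contains $\Hc_{j-1}$-marked $s$-towers $T_1<\cdots<T_n$. Each region of
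  these towers is an $\Hc_{j-2}$-marked $0$-tower in $H_{j-1}'$. By $(*)$ applied
  to $H_{j-1}$, the flank $F_{j-1}$ contains an $\Hc_{j-2}$-marked region.
  Consequently, the region $V$ extending from the first endpoint in $F_{j-1}$ to
  the last is $\Hc_{j-2}$-marked.

  Every region of every $T_i$ contains $\rho(x)$ for some $x\in B(H_{j-1})$, and
  Lemma~\ref{lem:flanks} shows that $\ell(x)\in V$. Hence $V,T_1,\dots,T_n$ form an
  $\Hc_{j-2}$-marked $(s+1)$-tower in $H_{j-1}$. This completes the induction.

  The case $s=\lambda+1$ contradicts Lemma~\ref{lem:tower}. Therefore at most
  $2\lambda+1$ ancestors reach any window from the left, and the mirrored argument
  gives the same bound on the right. The rule then contributes at most
  $2^{2\lambda+1}(\lambda+1)n$ boundaries for each of the two sides.
\end{proof}

We can now estimate $d(Q)$ for every interval order $Q$.

\begin{thm}\label{thm:each}
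  Let $Q$ be an interval order on $n\geq2$ points, and let $\mu=\lambda(Q)+\lg n$.
  Then
  \[\lg\mu-O(1)\leq d(Q)\leq\lg\mu+\lg\lambda(Q)+\tfrac12\lg\lg\mu+O(1),\]
  where the implied constants are absolute. In particular, $d(Q)$ lies between
  $(1-o(1))\lg\mu$ and $(2+o(1))\lg\mu$ as $n\to\infty$.
\end{thm}

\begin{proof}
  Since $\lambda+1\leq2^\lambda$, each window in Lemma~\ref{lem:refined} has fewer
  than $2^s$ boundaries for $s=3\lambda+\lceil\lg n\rceil+3$.
  Lemma~\ref{lem:blocks-dim} gives $d(Q)\leq\sigma((4\lambda+3)s)+1$. As
  $(4\lambda+3)s=O(\lambda\mu)$ and $\lambda\leq\mu$, the upper bound follows from
  \eqref{eq:sigma}.

  For the lower bound, Lemma~\ref{lem:runs} gives $d(Q)\geq\lg\lambda-O(1)$. The
  canonical interval order on $\lfloor\sqrt n\rfloor$ endpoints has fewer than $n$
  points and so does not contain $Q$. Thus Theorem~\ref{thm:FHRT} gives
  $d(Q)\geq\lg\lg n-O(1)$. Finally, $\mu\leq2\max\set{\lambda,\lg n}$.
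\end{proof}

\section{Conclusion}

\subsection*{Asymptotic Values}
Theorem~\ref{thm:each} determines $d(Q)$ asymptotically whenever
$\lambda(Q)=(\lg n)^{o(1)}$. At the other end of the range,
Lemma~\ref{lem:runs} and Theorem~\ref{thm:upper} do so whenever
$\lambda(Q)=n^{1-o(1)}$. Table~\ref{tab:values} lists some examples. Its first
row agrees with the result of \cite{FHRT} on height. Its last row shows that a
semiorder as simple as $W_{n-2}$ is asymptotically as hard to force as any
interval order of the same size.

\begin{table}[h]
  \centering
  \begin{tabular}{lcl}
    Interval order $Q$ on $n$ points & $\lambda(Q)$ & $d(Q)$\\\hline
    chain & $1$ & $\lg\lg n+O(\lg\lg\lg n)$\\
    antichain & $1$ & $\lg\lg n+O(\lg\lg\lg n)$\\
    chain plus an isolated point & $2$ & $\lg\lg n+O(\lg\lg\lg n)$\\
    $W_{n-2}$ & $n-1$ & $\lg n+O(\lg\lg n)$\\\hline
  \end{tabular}
  \medskip
  \caption{The largest dimension of an interval order not containing $Q$}
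  \label{tab:values}
\end{table}

\subsection*{Finding the Realizer}
The rule in the proof of Theorem~\ref{thm:structure} does not refer to $n$ or to
the forbidden subposet, so it can be applied to any interval order $P$. Every
boundary is an endpoint, and no endpoint is used twice. Hence there are $O(|P|)$
windows, and the decomposition can be computed in polynomial time. Suppose that
$k\geq2$ bounds the number of ancestors reaching a window from one side and that
this bound is attained. Our proofs then construct both a realizer of size at most
$\lg k+\frac32\lg\lg k+O(1)$ and a copy in $P$ of any desired interval order on
$\lfloor(k+1)/2\rfloor$ points.

\subsection*{Open Questions}
We have not determined the second-order terms in Theorems~\ref{thm:lengths}
and~\ref{thm:dn}. The proof of Lemma~\ref{lem:stack} shows that certain subsets
of $\set{1,\dots,t}$ are distinct, whereas Lemma~\ref{lem:colors} uses subsets
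that are pairwise incomparable. An argument exploiting both ends of each long
interval might close this gap. Is $f(r)=\lg r+\frac12\lg\lg r+O(1)$? The upper
bound for $d(n)$ has an additional term $\lg\lg n$, which comes from coloring the
boundaries within a single block, and we do not know whether it is necessary.

It would also be interesting to remove the term $\lg\lambda(Q)$ from
Theorem~\ref{thm:each}. This would show that
$d(Q)=(1+o(1))\lg(\lambda(Q)+\lg|Q|)$ for all interval orders $Q$.

\end{document}
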